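\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\numberwithin{equation}{section}

\begin{document}

\title{A Gauss--Bonnet Proof of the Sphere Covering Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the Sphere Covering Inequality of Gui and
Moradifam, together with its equality case. From two solutions $v_1,v_2$ of the same
Liouville equation we form the conformal factor
$|\nabla(v_2-v_1)|^2+(e^{v_2}-e^{v_1})^2$. The resulting metric has geodesic boundary, and
its curvature form is at most the average of the two given area forms, so the inequality
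follows from the Gauss--Bonnet formula. A monotone iteration reduces the general case to
this one. No isoperimetric inequality and no rearrangement is used.
\end{abstract}

\section{Introduction}

Elliptic equations with exponential nonlinearity in the plane describe conformal metrics of
prescribed curvature, extremals of Moser--Trudinger type inequalities, and mean field
limits of vortices. Many symmetry and uniqueness theorems for these equations rest on the
Sphere Covering Inequality, which Gui and Moradifam \cite{GM} discovered and used to settle
a conjecture of Chang and Yang (see \cite{BGJM}, \cite{GJM}, \cite{GM26} for later
applications). Our purpose is to derive this inequality from one pointwise identity.

Recall that a metric $e^{2v}|dy|^2$ on a plane domain has Gaussian curvature at most $1$
exactly when $\Delta v+e^{2v}\ge 0$. The basic examples, of curvature $1$, are given by
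\[
V_\lambda(y)=\ln\frac{2\lambda}{1+\lambda^2|y|^2},\qquad \lambda>0 .
\]
If $\lambda>1$, then $V_\lambda>V_1$ in the disc $|y|<\lambda^{-1/2}$ and $V_\lambda=V_1$
on its boundary. The two metrics turn this disc into complementary caps of the unit sphere,
of areas $4\pi\lambda/(1+\lambda)$ and $4\pi/(1+\lambda)$. The theorem says that no other
pair has smaller total area.

\begin{theorem}[The Sphere Covering Inequality \cite{GM}]\label{Main}
Let $\Omega\subset\R^2$ be a bounded simply-connected domain, and let
$v_1,v_2\in C^2(\Omega)\cap C(\overline\Omega)$ solve
\begin{equation}\label{pde}
\Delta v_i+e^{2v_i}=f_i,\qquad f_2\ge f_1\ge 0\quad\hbox{in }\Omega .
\end{equation}
Suppose that $v_2-v_1$ is nonnegative, vanishes on $\partial\Omega$, and is not identically
zero. Then
\begin{equation}\label{SCI}
\int_\Omega\bigl(e^{2v_1}+e^{2v_2}\bigr)\,dy\ge 4\pi .
\end{equation}
In the case of equality $f_1\equiv f_2\equiv0$, and the surfaces
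$(\Omega,e^{2v_i}|dy|^2)$, $i=1,2$, are isometric to complementary caps of the unit sphere.
\end{theorem}

This is Theorem 1.1 of the 2016 preprint \cite{GM}; the substitution $w_i=2v_i+\ln 2$ gives
the form stated there as Theorem 3.1. We assume no regularity of $\partial\Omega$.
Unbounded domains require a condition at infinity, and are covered in
Remark \ref{Unbounded}.

\subsection{Earlier Proofs}

The proof in \cite{GM} rearranges $v_2-v_1$ with respect to two measures. It uses Bol's
isoperimetric inequality \cite{Bol} on the superlevel sets, and then a radial version of
Bol's inequality for the rearranged function. The equality case is deduced from the
equality case of Bol's inequality. The generalizations in \cite{BGJM} and \cite{GM25}
follow the same route.

The simplest earlier proof that we know is due to Gui, Hang and Moradifam \cite{GHM}.
Following Bandle \cite{Bandle} and Suzuki \cite{Suzuki}, they replace the rearrangement by
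a differential inequality between two distribution functions. Their argument is short once
Bol's inequality is known for sets that may have holes. As they explain in
\cite[Example 3.1]{GHM}, this input is obtained in three further steps: Carleman's
isoperimetric inequality for flat conformal metrics, another run of the distribution
function argument, and a lemma of Chang, Chen and Lin \cite{CCL} that deals with the holes.

None of these steps occurs below. We should add that the isoperimetric method also yields
later extensions of Theorem \ref{Main}, for instance to multiply connected subdomains
(see \cite{GHM}), which we do not treat.

\subsection{A Third Conformal Metric}

Suppose for a moment that $f_1=f_2$ and that all the data are smooth up to the boundary. Put
\[
W=|\nabla(v_2-v_1)|^2+(e^{v_2}-e^{v_1})^2 ,
\]
which is positive on $\overline\Omega$ by the strong maximum principle and Hopf's lemma.
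A few lines of differentiation show that
\begin{equation}\label{idea}
-\Delta\ln W\le e^{2v_1}+e^{2v_2}\quad\hbox{in }\Omega,\qquad
-\partial_\nu\ln W=2\kappa\quad\hbox{on }\partial\Omega,
\end{equation}
where $\nu$ is the outer normal and $\kappa$ is the Euclidean curvature of
$\partial\Omega$. Therefore
\[
\int_\Omega\bigl(e^{2v_1}+e^{2v_2}\bigr)\,dy\ \ge\ -\int_\Omega\Delta\ln W\,dy
\ =\ 2\int_{\partial\Omega}\kappa\,d\ell\ =\ 4\pi .
\]
This is the Gauss--Bonnet formula for the metric $W|dy|^2$, in which $\partial\Omega$ is a
geodesic. It offers one answer to the request in \cite{GM} for a geometric explanation of
\eqref{SCI}. When $f_1\not\equiv f_2$, we first lower $v_1$ to a solution of the equation
of $v_2$, which can only decrease the area. When $\partial\Omega$ is rough, we integrate up
to a nearby level curve of $v_2-v_1$.

The ingredients of this computation have a history. The function $P=e^{-v_1-v_2}W$ is a
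$P$-function in the tradition of Weinberger \cite{W} and Payne; see \cite{Sperb}, and
\cite{CFP} for the Liouville equation. The quantity $Q$ below represents the Schwarzian
tensor of Osgood and Stowe \cite{OS}. Formulas of the same type as
\eqref{first}--\eqref{second} appear in the work of Chen, Gui, Moradifam and Zhang
\cite[Section 2]{CGMZ}, where they feed a maximum principle for a mean field equation on
$S^2$. Taking the logarithm was suggested by the linearized problem: if
$\Delta\phi+2\phi=0$ on a domain of $S^2$, then $|\nabla\phi|^2+\phi^2=|X|^2$ for the
minimal surface $X$ with support function $\phi$ (see \cite{MR}), and $\ln|X|$ is
classically subharmonic. The lowering of $v_1$ is the standard monotone iteration
\cite{Sattinger}. We have not found \eqref{idea}, or its use for \eqref{SCI}, in the
literature.

Section 2 contains the identity behind \eqref{idea} and its integrated form. In Section 3
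we prove Theorem \ref{Main}, first for $f_1=f_2$ and then in general.

\section{A Pointwise Identity}

Throughout this section $\Omega\subset\R^2$ is a domain, and $v_1,v_2\in C^2(\Omega)$ solve
the same equation
\begin{equation}\label{same}
\Delta v_i+e^{2v_i}=f\ge0,\qquad i=1,2 .
\end{equation}
We write
\[
u=v_2-v_1,\qquad s=v_1+v_2,\qquad \rho=e^{2v_1}+e^{2v_2}=2e^s\cosh u ,
\]
so that
\begin{equation}\label{us}
\Delta u=-2e^s\sinh u,\qquad \Delta s=2f-\rho .
\end{equation}
Since $\Delta u\in C^2(\Omega)$, interior regularity gives $u\in C^3(\Omega)$. Let
$z=y_1+iy_2$, so that $\Delta=4\partial_z\partial_{\bar z}$ and
$|\nabla u|^2=4u_zu_{\bar z}$. For a constant $t\ge0$ define
\[
G=2\cosh u-2\cosh t,\qquad P=e^{-s}|\nabla u|^2+G,\qquad W=e^sP,
\]
and let
\[
Q=u_{zz}-s_zu_z=e^s(e^{-s}u_z)_z .
\]
For $t=0$, $W$ is the function of the introduction.

\begin{lemma}\label{Identity}
At every point where $P>0$,
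\begin{equation}\label{identity}
\Delta\ln W+\rho=E_t,\qquad\hbox{where}\quad
E_t:=\frac GP\left(\frac{16e^{-s}|Q|^2}{P}+2f\right).
\end{equation}
In particular $\Delta\ln W+\rho\ge0$ in $\{u>t\}$.
\end{lemma}

{\bf Proof.} By \eqref{us},
\begin{equation}\label{first}
\begin{split}
P_z&=4e^{-s}u_{\bar z}Q+(e^{-s}\Delta u+2\sinh u)\,u_z=4e^{-s}u_{\bar z}Q,\\
4Q_{\bar z}&=(\Delta u)_z-s_z\Delta u-u_z\Delta s=-(\rho+\Delta s)\,u_z=-2fu_z .
\end{split}
\end{equation}
Since $(e^{-s}u_{\bar z})_{\bar z}=e^{-s}\overline Q$ and $4e^{-s}|u_z|^2=P-G$, it follows
that
\begin{equation}\label{second}
\Delta P=16e^{-s}|Q|^2-2f(P-G),\qquad |\nabla P|^2=16e^{-s}|Q|^2(P-G).
\end{equation}
Hence $\Delta\ln P=\Delta P/P-|\nabla P|^2/P^2=E_t-2f$. Adding $\Delta s=2f-\rho$ gives
\eqref{identity}. \hfill$\Box$

\subsection{Integration of the identity}

We now combine \eqref{identity} with the Gauss--Bonnet formula in its simplest form: the
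boundary of a $C^2$ Jordan domain in the plane has total curvature $2\pi$.

\begin{proposition}\label{Integrated}
Assume in addition that $\Omega$ is simply-connected and $u\ge0$. Let $t>0$ be a regular
value of $u$ such that $\{u\ge t\}$ is a nonempty compact subset of $\Omega$. Then
\begin{equation}\label{integrated}
\int_{\{u>t\}}\rho\,dy+I(t)\ \ge\ 4\pi+\int_{\{u>t\}}E_t\,dy,
\qquad I(t):=\tanh t\int_{\{u=t\}}\frac{\rho\,d\ell}{|\nabla u|} .
\end{equation}
\end{proposition}

{\bf Proof.} The set $\{u=t\}$ consists of finitely many $C^2$ Jordan curves, and the
inside of each lies in $\Omega$. By \eqref{us}, $u$ is superharmonic, so $u\ge t$ inside
each curve, and in fact $u>t$ there because $t$ is a regular value. Thus $\{u>t\}$ is a
disjoint union of $N\ge1$ Jordan domains, and $W>0$ on its closure.

On the boundary we have $G=0$, $u_\nu=-|\nabla u|$, $W=u_\nu^2$ and
$u_{\nu\nu}=\Delta u-\kappa u_\nu$. Differentiating $W=|\nabla u|^2+e^sG$ and using
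\eqref{us}, we get
\[
W_\nu=2u_\nu u_{\nu\nu}+2e^s\sinh u\;u_\nu=u_\nu\Delta u-2\kappa u_\nu^2 .
\]
As $\Delta u=-\rho\tanh u$, this means that
\begin{equation}\label{boundary}
\partial_\nu\ln W=\frac{\rho\tanh t}{|\nabla u|}-2\kappa .
\end{equation}
By the divergence theorem, $\int_{\{u>t\}}\Delta\ln W\,dy=I(t)-4\pi N$, and
\eqref{integrated} follows from \eqref{identity}. \hfill$\Box$

\section{The Sphere Covering Inequality}

We begin with two solutions of the same equation, keeping the notation of Section 2. For
the equality case only, we need Liouville's representation formula (\cite{Liouville}; see
also \cite{Bandle}): if $\Delta v+e^{2v}=0$ in a simply-connected domain, then
\begin{equation}\label{Liouville}
e^{v}=\frac{2|F'|}{1+|F|^2}
\end{equation}
for a locally injective meromorphic function $F$. In other words, $F$ is a local isometry
into the unit sphere $\C\cup\{\infty\}$. Differentiating \eqref{Liouville} shows that the
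Schwarzian derivative of $F$ is $2(v_{zz}-v_z^2)$.

\begin{proposition}\label{EqualSources}
Let $\Omega\subset\R^2$ be a simply-connected domain, and let $v_1,v_2\in C^2(\Omega)$
solve \eqref{same}. Suppose that $u\ge0$, $u\not\equiv0$, and $\{u\ge t\}$ is a compact
subset of $\Omega$ for every $t>0$. Then $A:=\int_\Omega\rho\,dy\ge4\pi$. If $A=4\pi$, then
$f\equiv0$ and the surfaces $(\Omega,e^{2v_i}|dy|^2)$ are isometric to complementary caps
of the unit sphere.
\end{proposition}

{\bf Proof.} We may assume $A<\infty$. Being superharmonic, $u$ is positive in $\Omega$.
Let $m=\max u$. By Sard's theorem \eqref{integrated} holds for almost every $t\in(0,m)$,
and by the coarea formula and $\tanh t\le t$,
\begin{equation}\label{coarea}
\int_0^m I(t)\,\frac{dt}{t}\le A .
\end{equation}
Since $1/t$ is not integrable at $0$, there are regular values $t_k\downarrow0$ with
$I(t_k)\to0$. Now \eqref{integrated} and Fatou's lemma give
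\begin{equation}\label{remainder}
A\ \ge\ 4\pi+\int_\Omega E_0\,dy\ \ge\ 4\pi .
\end{equation}

Suppose that $A=4\pi$. Then $E_0\equiv0$, so $f\equiv0$ and $Q\equiv0$. Let $F_i$ represent
$v_i$ as in \eqref{Liouville}. Since
\[
Q=\bigl((v_2)_{zz}-(v_2)_z^2\bigr)-\bigl((v_1)_{zz}-(v_1)_z^2\bigr),
\]
the maps $F_1$ and $F_2$ have the same Schwarzian derivative, so $F_2=M\circ F_1$ for a
M\"obius map $M$. By the singular value decomposition of $M$, we may compose $F_1$ and
$F_2$ with rotations of the sphere to arrange that $F_2=\lambda F_1$ with $\lambda\ge1$.
Then
\[
e^u-1=\frac{(\lambda-1)(1-\lambda|F_1|^2)}{1+\lambda^2|F_1|^2}.
\]
As $u>0$, we have $\lambda>1$, and $F_1$ maps $\Omega$ into the disc
$B=\{|\xi|<\lambda^{-1/2}\}$. The same formula shows that the preimage of a compact subset
of $B$ lies in some $\{u\ge t\}$ with $t>0$. So $F_1:\Omega\to B$ is a proper local
homeomorphism, hence a covering map, hence a bijection. It carries the two metrics to the
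metrics $e^{2V_1}|d\xi|^2$ and $e^{2V_\lambda}|d\xi|^2$ on $B$, which are the complementary
caps described in the introduction. \hfill$\Box$

\medskip
The next lemma removes the restriction $f_1=f_2$.

\begin{lemma}\label{Lowering}
Under the hypotheses of Theorem \ref{Main}, there is
$\tilde v_1\in C^2(\Omega)\cap C(\overline\Omega)$ such that
\[
\Delta\tilde v_1+e^{2\tilde v_1}=f_2\ \hbox{ and }\ \tilde v_1\le v_1\ \hbox{ in }\Omega,
\qquad \tilde v_1=v_2\ \hbox{ on }\partial\Omega .
\]
\end{lemma}

{\bf Proof.} For $\tau\ge0$ let $h(y,\tau)=e^{2v_2(y)}(1-e^{-2\tau})$. This function is
increasing in $\tau$, and $0\le h\le e^{2v_2}$. By \eqref{pde}, $u=v_2-v_1$ satisfies
\begin{equation}\label{sub}
-\Delta u=h(y,u)-(f_2-f_1)\le h(y,u).
\end{equation}
Put $w_0=u$, and define $w_{k+1}$ and $\overline w$ in $C^2(\Omega)\cap C(\overline\Omega)$
by
\[
-\Delta w_{k+1}=h(y,w_k),\quad -\Delta\overline w=e^{2v_2}\quad\hbox{in }\Omega,\qquad
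w_{k+1}=\overline w=0\quad\hbox{on }\partial\Omega .
\]
These linear problems are solvable, because the right-hand sides are bounded and locally
H\"older continuous and every boundary point of a bounded simply-connected plane domain is
regular (\cite[Theorem 4.3]{GT}, \cite[Theorem 4.2.1]{Ransford}). By \eqref{sub}, the
maximum principle and induction,
\[
0\le u=w_0\le w_1\le w_2\le\dots\le\overline w .
\]
The Laplacians of $w_1,w_2,\dots$ are uniformly bounded. By interior estimates, $w_k$
therefore converges locally uniformly to a solution $w\in C^2(\Omega)$ of
$-\Delta w=h(y,w)$. Since $u\le w\le\overline w$, the function $w$ vanishes continuously on
$\partial\Omega$. Then $\tilde v_1=v_2-w\le v_1$, and
$\Delta\tilde v_1+e^{2\tilde v_1}=\Delta v_2+h(y,w)+e^{2v_2-2w}=f_2$. \hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{Main}.} Let $\tilde v_1$ be given by Lemma \ref{Lowering}.
Proposition \ref{EqualSources} applies to the pair $\tilde v_1,v_2$ with $f=f_2$, so
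\[
\int_\Omega\bigl(e^{2v_1}+e^{2v_2}\bigr)\,dy\ \ge\
\int_\Omega\bigl(e^{2\tilde v_1}+e^{2v_2}\bigr)\,dy\ \ge\ 4\pi .
\]
If equality holds throughout, then $\tilde v_1\equiv v_1$ and hence $f_1\equiv f_2$. The
equality case of Proposition \ref{EqualSources} finishes the proof. \hfill$\Box$

\medskip
We close with two remarks on the hypotheses.

\begin{remark}\rm
Only $f_2\ge f_1$ and $f_2\ge0$ were used, and $f_1$ may change sign. The same proof
therefore gives the simply-connected case of the dual inequality of Gui, Hang and Moradifam
\cite[Theorem 1.3]{GHM}.
\end{remark}

\begin{remark}\label{Unbounded}\rm
On an unbounded domain some condition at infinity is necessary. In the half-plane $y_2>0$,
the harmonic functions $v_2=-2\ln|z+i|-c$ and $v_1=v_2-y_2$ satisfy all the other
hypotheses, and their total area tends to $0$ as $c\to\infty$.

Theorem \ref{Main} does hold for unbounded $\Omega$ if $u=v_2-v_1\to0$ at infinity. For
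$f_1\equiv f_2$, the case used in the applications in \cite{GM}, this is Proposition
\ref{EqualSources}. Otherwise $f_2-f_1\ge\delta>0$ on some disc $B\Subset\Omega$, and we
show that the total area $A$, which we may assume finite, exceeds $4\pi$. Let
$-\Delta\eta=\delta$ in $B$ with $\eta=0$ on $\partial B$. Given $0<\varepsilon<m=\max u$,
choose a simply-connected domain $D\Subset\Omega$ containing $\overline B$ and
$\{u\ge\varepsilon\}$. Run the iteration of Lemma \ref{Lowering} on $D$ with boundary value
$\varepsilon$ in place of $0$. The limit satisfies $w\ge u$, and \eqref{sub} gives
$-\Delta(w-u)\ge\delta$ in $B$, so $w-u\ge\eta$ there. Hence the pair $v_2-w,\,v_2$ has
total area on $D$ at most
\[
A':=A-\int_Be^{2v_1}(1-e^{-2\eta})\,dy<A .
\]
For this pair, \eqref{integrated} gives $4\pi-A'\le I(t)$ for almost every
$t\in(\varepsilon,m)$. Integrating against $dt/t$ as in \eqref{coarea}, we obtain
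$(4\pi-A')\ln(m/\varepsilon)\le A'$. Letting $\varepsilon\to0$ yields $A>A'\ge4\pi$.
\end{remark}

\end{document}
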